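# Exact late-time dynamics of a Fermi polaron in a dissipative bath with spin-orbit coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider an impurity in a three-dimensional Fermi gas with lossy Raman spin-orbit coupling. Earlier treatments drop the quantum jumps, freeze the Fermi sea and keep one particle-hole pair. We remove all three approximations and determine the late-time Green's function, with proved error bounds, for every impurity mass and every strength of a regularized contact interaction. If the Fermi sea contains dark states, the spectrum tends to a single Lorentzian whose shift and width decrease as the inverse square root of the hold time. Otherwise, an impurity injected late enough keeps a nonzero Ramsey contrast forever. For a static impurity we obtain the signal at all times. With occupied dark states it decays as $t^{\alpha}e^{-b\sqrt t}$, and we find $\alpha$, $b$ and the leading correction to the residue.

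## I. Introduction

Laser-induced loss can now be combined with synthetic spin-orbit coupling in Fermi gases [1], and lossy Raman coupling is predicted to favor molecule formation [2]. Such systems are usually described by a non-Hermitian Hamiltonian without quantum jumps. In the absence of postselection, this description fails once an appreciable fraction of the atoms has been lost.

The polaron in this bath was studied by Zhou and Zhang [3] with a non-self-consistent $T$-matrix, and by Sun [4] with a Chevy ansatz. Both works omit the jumps, fix the Fermi sea and retain one particle-hole pair. They find broadened attractive and repulsive branches and a shifted polaron–molecule transition. Keldysh calculations include the jumps for a lossy impurity [5] or a pumped stationary bath [6], but remain at the ladder level.

In closed baths, functional determinants solve the static impurity exactly [7] and the mobile one approximately [8]. A power law multiplying an exponential was found for local dephasing by a second-order cumulant expansion [9]. We know of no controlled solution for a strongly coupled mobile impurity in a lossy Fermi bath.

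In this work we solve the model of Refs. [3,4] at late times under the full Lindblad equation. We map it exactly to a particle-hole Hamiltonian, and prove that loss bounds every few-body $T$-matrix up to the real energy axis. This controls all multi-pair processes. The resulting self-energy has the form of Baranger's impact formula [10]. A related low-density limit was proved by Dümcke for a finite-level system in a stationary gas [11]. Here the impurity recoils, the bath decays, and the error bound holds for arbitrarily long observation times.

Section II describes the bath. Sections III and IV treat mobile and static impurities, and Sec. V discusses the scope of the results. The proofs are in the appendices.

## II. Lossy Fermi bath with dark states

We set $\hbar$ and the bath atom mass to one. Up to a real constant, the effective Hamiltonian of Ref. [3] is

$$
h_e(\mathbf k)=\frac{k^2}{2}+\Xi(k_x),\qquad \Xi=k_0k_x\sigma_z-\zeta(1+\sigma_x),\qquad \zeta=\Omega+i\Gamma . \tag{1}
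$$

We take $k_0,\Gamma>0$ and $\Omega\neq0$. Both signs of $\Omega$ are allowed, which also covers Ref. [4]. Let $h$ be the Hermitian part of $h_e$ and $H_B$ its second quantization. The bath obeys

$$
\dot\varrho=\mathcal L\varrho=-i[H_B,\varrho]+\sum_{\mathbf k}\Big(L_{\mathbf k}\varrho L_{\mathbf k}^\dagger-\tfrac12\{L_{\mathbf k}^\dagger L_{\mathbf k},\varrho\}\Big), \tag{2}
$$

with $L_{\mathbf k}=\sqrt{2\Gamma}(c_{\mathbf k\uparrow}+c_{\mathbf k\downarrow})$. At $t=0$ it is the Fermi sea with one-body projector $\rho_0=\Theta(\mu-h)$. At time $t$ its one-body density matrix is $\rho_t=e^{-ih_et}\rho_0e^{ih_e^\dagger t}$.

Write $\sigma_x|\pm\rangle=\pm|\pm\rangle$. The states with spin $|-\rangle$ and $k_x=0$ are dark. Their energy is $k_\perp^2/2$, so some are occupied exactly when $\mu>0$.

Let $e_\pm(q_x)$ be the band spinors of $h$ that reduce to $|\pm\rangle$ at $q_x=0$. We label occupied states by $q=(\mathbf q,\sigma)$ and write $\int_q$ for their sum with measure $d^3q/(2\pi)^3$. Define

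$$
w_t(q)=e^{-iq_x^2t/2}\langle\uparrow|e^{-i\Xi(q_x)t}|e_\sigma(q_x)\rangle,\qquad
\mathsf N(s,s')=\int_q w_s\overline{w_{s'}}\,e^{-iq_\perp^2(s-s')/2}. \tag{3}
$$

The spin-up density is $n(t)=\|w_t\|^2=\mathsf N(t,t)$. Throughout, $C$ and $c$ are positive constants that may depend on the parameters but not on any time.

**Lemma 1.** Put $\bar n(t)=t^{-1/2}$ if $\mu>0$, and $\bar n(t)=t^{-3/2}$ if $\mu\le0$. For $t\ge1$,

$$
\|w_t\|^2+t^2\|\dot w_t\|^2\le C\bar n(t). \tag{4}
$$

For $\mu>0$ and $s_>=\max(s,s')\ge1$,

$$
\mathsf N(s,s')=\frac{\nu}{\sqrt{s_>}}\,\varphi(s-s')+O(s_>^{-3/2}), \tag{5}
$$

where

$$
\varphi(\tau)=\frac1\mu\int_0^\mu e^{-iE\tau}dE,\qquad
\nu=\frac{\mu}{8\pi^{3/2}k_0}\sqrt{\frac{\Omega^2+\Gamma^2}{\Gamma}} . \tag{6}
$$

The proof is in Appendix A. Such algebraic damping is familiar when a Liouvillian gap closes [12].

## III. Properties of the mobile polaron

An impurity of mass $M\in(0,\infty]$, at position $\mathbf r$, couples to the spin-up atoms through

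$$
H_{\rm int}=\frac gV\sum_{|\mathbf k|,|\mathbf k'|\le\Lambda}e^{i(\mathbf k'-\mathbf k)\cdot\mathbf r}c^\dagger_{\mathbf k\uparrow}c_{\mathbf k'\uparrow}. \tag{7}
$$

The cutoff $\Lambda$ is finite, and its ball contains the Fermi sea. The real coupling $g\ne0$ is arbitrary. With the usual relation $1/g=m_r/2\pi a_s-m_r\Lambda/\pi^2$, where $m_r$ is the reduced mass, this includes unitarity and both sides of the resonance.

The impurity is injected with momentum $\mathbf p$ after a hold time $t_w$. With $\epsilon_{\mathbf p}=p^2/2M$, its Ramsey signal [7,13] is

$$
\begin{gathered}
S(t,t_w)=e^{i\epsilon_{\mathbf p}(t-t_w)}\,{\rm Tr}\langle\mathbf p|X(t),\\
\dot X=\mathcal LX-i\Big(\frac{\hat p^2}{2M}+H_{\rm int}\Big)X,\qquad X(t_w)=|\mathbf p\rangle\otimes\varrho(t_w).
\end{gathered} \tag{8}
$$

The retarded Green's function is $-ie^{-i\epsilon_{\mathbf p}(t-t_w)}S$. We take the volume $V\to\infty$ at fixed times.

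Introduce auxiliary fermions: spinor particles with $|\mathbf k|\le\Lambda$, and holes labeled by $q$. We write $\int_{\mathbf k}$ for the integral over the ball with measure $d^3k/(2\pi)^3$, and put $\chi(\mathbf k)=|\!\uparrow\rangle$. Let $a^\dagger$ and $r_t^\dagger$ create particles with wave functions $\chi$ and $\rho_t\chi$, and let $d_t^\dagger$ create a hole with wave function $w_t$. Since $0\le\rho_t\le1$, we have $\|r_t\|\le\|d_t\|=\sqrt{n(t)}$.

On a state with particles $\mathbf k_i$ and holes $q_l$, define

$$
\begin{gathered}
\mathsf H_f=K+\sum_i\Xi(k_{ix}),\\
K=\frac{(\mathbf p+\sum_l\mathbf q_l-\sum_i\mathbf k_i)^2}{2M}-\epsilon_{\mathbf p}+\sum_i\frac{k_i^2}2-\sum_l\frac{q_{l\perp}^2}2 .
\end{gathered} \tag{9}
$$

**Theorem 1.** For $t\ge t_w\ge0$ we have $S(t,t_w)=\langle0|\Psi(t)\rangle$, where

$$
i\dot\Psi=\big[\mathsf H_f+g(a^\dagger-r_t^\dagger+d_t)(a+d_t^\dagger)\big]\Psi,\qquad \Psi(t_w)=|0\rangle . \tag{10}
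$$

Moreover, $\|\Psi(t)\|\le1$.

Equation (10), derived in Appendix B, includes all jumps. A particle propagates with $e^{-ih_et}$ and a hole is absorbed with amplitude $\overline{w_t}$, so their decay rates add. The energy denominators of Refs. [3,4] contain the difference of these rates.

The two-body $T$-matrix at total momentum $\mathbf Q$ is

$$
T(\mathbf Q,z)=\frac1{1/g-\Pi(\mathbf Q,z)},\qquad
\Pi=\int_{\mathbf k}\frac{y+k_0k_x+\zeta}{y^2+2\zeta y-k_0^2k_x^2}, \tag{11}
$$

with $y=z-k^2/2-(\mathbf Q-\mathbf k)^2/2M$. The key estimate, proved in Appendix C, covers the impurity together with any fixed number of atoms.

**Lemma 2.** Let $R(z)=(z-\mathsf H_f-ga^\dagger a)^{-1}$ act on states with $j$ particles. For all ${\rm Re}\,z$ and $0<\eta={\rm Im}\,z\le1$,

$$
\|aR(z)a^\dagger\|\le C_j,\qquad \|aR(z)\|\le C_j\eta^{-1/4}. \tag{12}
$$

For bounded $\mathbf Q$ and ${\rm Im}\,z\ge0$, the function $T$ is bounded and Hölder continuous with exponent $1/2$. For real $z$,

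$$
{\rm Im}\,T=|T|^2\,{\rm Im}\,\Pi=-\Gamma|T|^2\int_{\mathbf k}\frac{(y+k_0k_x)^2}{|y^2+2\zeta y-k_0^2k_x^2|^2}<0 . \tag{13}
$$

Thus no dimer, trimer or larger cluster produces a pole on the real axis, whatever the coupling.

We now define the self-energy and, for $\mu>0$, the average of $T$ over the occupied dark states:

$$
\begin{gathered}
\Sigma_{\mathbf p}(t)=\int_q|w_t(q)|^2\,T(\mathbf p+\mathbf q,\epsilon_{\mathbf p}+q_\perp^2/2),\\
\bar T_{\mathbf p}=\int_{q_\perp^2<2\mu}\frac{d^2q_\perp}{2\pi\mu}\,T(\mathbf p+\mathbf q_\perp,\epsilon_{\mathbf p}+q_\perp^2/2).
\end{gathered} \tag{14}
$$

**Theorem 2.** Let $M$, $\mathbf p$ and $g\neq0$ be arbitrary, and let $t\ge t_w\ge1$.

(a) If $\mu>0$, then ${\rm Im}\,\bar T_{\mathbf p}<0$ and

$$
\Big|S(t,t_w)-e^{-2i\nu\bar T_{\mathbf p}(\sqrt t-\sqrt{t_w})}\Big|\le Ct^{-1/8}. \tag{15}
$$

(b) If $\mu\le0$, then $\Sigma_{\mathbf p}(t)=O(t^{-3/2})$ and

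$$
\Big|S(t,t_w)-e^{-i\int_{t_w}^t\Sigma_{\mathbf p}(s)ds}\Big|\le Ct_w^{-3/4}. \tag{16}
$$

In case (b), the limit $S(\infty,t_w)$ exists and equals $1+O(t_w^{-1/2})$.

The proof is in Appendix D. The theorem gives a sharp transition at $\mu=0$. The final contrast vanishes for $\mu>0$, while for $\mu\le0$ it is nonzero at all sufficiently large $t_w$. The position of the transition does not depend on the coupling, the mass or the loss rate.

For $\mu>0$ we also obtain the injection spectrum. Fix a resolution parameter $\varepsilon>0$ and define

$$
A(\omega)=\frac1\pi{\rm Re}\int_0^\infty e^{(i\omega-\varepsilon/\sqrt{t_w})\tau}S(t_w+\tau,t_w)\,d\tau .
$$

Rescaling $\tau$ by $\sqrt{t_w}$ and using Eq. (15) with dominated convergence gives

$$
\lim_{t_w\to\infty}\frac{A(x/\sqrt{t_w})}{\sqrt{t_w}}=-\frac1\pi{\rm Im}\frac1{x+i\varepsilon-\nu\bar T_{\mathbf p}} . \tag{17}
$$

A single line therefore carries all the weight. Its energy shift and decay rate are, to leading order,

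$$
E_P=\frac{\nu\,{\rm Re}\,\bar T_{\mathbf p}}{\sqrt{t_w}},\qquad
\gamma=-\frac{2\nu\,{\rm Im}\,\bar T_{\mathbf p}}{\sqrt{t_w}} . \tag{18}
$$

Since ${\rm Im}\,\Pi<0$, both are analytic in $1/a_s$, and the limiting line shows no polaron–molecule transition. The two-branch spectra of Refs. [3,4] can only be transient. The prefactor $\nu$ is smallest at $\Gamma=|\Omega|$ and grows again for stronger loss, which is a Zeno effect.

## IV. Properties of the static polaron

For $M=\infty$, $T$ depends only on the energy, and $\bar T=\mu^{-1}\int_0^\mu T(E)\,dE$. Let $\mathsf T$ be the causal convolution kernel with $\int\mathsf T(\tau)e^{iE\tau}d\tau=T(E)$.

**Theorem 3.** For $M=\infty$ and all $t\ge t_w\ge0$,

$$
S(t,t_w)=\det(1-i\mathsf T\mathsf N)\quad\text{on }L^2(t_w,t). \tag{19}
$$

If $\mu>0$ and $t_w\ge1$, then

$$
\begin{gathered}
S(t,t_w)=Z(t,t_w)\Big(\frac t{t_w}\Big)^{\alpha}e^{-2i\nu\bar T(\sqrt t-\sqrt{t_w})},\\
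\alpha=\frac{\Omega^2+\Gamma^2}{64\pi^2k_0^2\Gamma}\int_0^\mu T(E)^2\,dE .
\end{gathered} \tag{20}
$$

Here $|Z-1|\le Ct_w^{-1/2}$, and $Z$ converges as $t\to\infty$. In the limit $1\ll t-t_w\ll t_w$,

$$
Z=1+\frac{\nu\,[T(\mu)-T(0)]}{\mu\sqrt{t_w}}+o(t_w^{-1/2}). \tag{21}
$$

The proof is in Appendix E. Equation (20) replaces the Anderson power law of the lossless bath [7]. Its error is relative, so it describes the tail even where the signal is very small. The complex exponent $\alpha$ is a Pauli-blocking effect of second order in the density. It accumulates because $\int n^2dt$ diverges logarithmically. Equation (21) gives the complex residue.

## V. Conclusion and outlook

We have determined the late-time polaron of a dissipative spin-orbit coupled bath, including quantum jumps, bath depletion and all particle-hole pairs. The occupation of the dark states decides whether the impurity loses its coherence.

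At finite mass our error bound is absolute. It fixes the spectral line, but the stretched exponential far below the level $t^{-1/8}$ is proved only for $M=\infty$. We do not claim that the exponent $1/8$ is optimal, or that the constants are uniform as $\Lambda\to\infty$, $\Gamma\to0$ or $\mu\to0$. The early transient at finite mass obeys Eq. (10) but is not solved here, and we have not treated the interaction between polarons.

## Appendix A: The free correlation function of the bath

An eigenvector of $\Xi$ with real eigenvalue must be annihilated by $1+\sigma_x$. But $|-\rangle$ is an eigenvector only at $k_x=0$. By compactness, $\|e^{-i\Xi t}\|\le Ce^{-ct}$ on $\delta_0\le|k_x|\le\Lambda$ for any fixed $\delta_0>0$.

For small $\delta_0$ and $|k_x|\le\delta_0$, the eigenvalues are $\lambda$ and $-2\zeta-\lambda$, and their projectors are analytic. The slow eigenvalue is even in $k_x$, with

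$$
\lambda=\frac{k_0^2k_x^2}{2\zeta}+O(k_x^4),\qquad -{\rm Im}\,\lambda=Dk_x^2+O(k_x^4),\qquad D=\frac{k_0^2\Gamma}{2|\zeta|^2}.
$$

Hence $\|e^{-i\Xi t}\|\le Ce^{-ck_x^2t}$ on the whole ball. Up to terms that decay exponentially together with their time derivatives, $w_t$ is supported in $|q_x|\le\delta_0$, where

$$
w_t=\beta_\sigma(q_x)e^{-i(\lambda+q_x^2/2)t},\qquad
|\beta_-|^2=\tfrac12+c_1q_x+O(q_x^2),\qquad \beta_+=O(q_x), \tag{A1}
$$

for some real $c_1$.

At fixed $q_x$, each band fills an interval $0\le E<\mu_\sigma(q_x)$ of $E=q_\perp^2/2$. The measure is $dq_x\,dE/(2\pi)^2$, and $\mu_-=\max(\mu,0)+O(q_x^2)$. Thus $\|w_t\|^2$ is bounded by $C\int e^{-cq_x^2t}dq_x$, with an extra factor $q_x^2$ in the integrand when $\mu\le0$. A time derivative multiplies (A1) by $O(q_x^2)$. This proves Eq. (4).

Now let $\mu>0$, and write $\tau=s-s'$ and $\langle\tau\rangle=1+|\tau|$. The $E$ integral gives $|\mathsf N|\le Cs_>^{-1/2}\langle\tau\rangle^{-1}$. This proves Eq. (5) for $|\tau|\ge s_>/2$.

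For $|\tau|<s_>/2$, the $+$ band contributes $O(s_>^{-3/2})$. In the $-$ band, the $E$ integral is $\mu\varphi(\tau)+O(q_x^2)$, and the term $c_1q_x$ drops out by parity. The product of the exponentials from (A1) is

$$
e^{-2Dq_x^2s_>}+O\big((q_x^2|\tau|+q_x^4s_>)e^{-cq_x^2s_>}\big).
$$

Since $\tau\varphi(\tau)$ is bounded, all errors integrate to $O(s_>^{-3/2})$. The main term is $\mu\varphi(\tau)(8\pi^2)^{-1}\sqrt{\pi/2Ds_>}$, which gives Eqs. (5) and (6). ∎

## Appendix B: The particle-hole Hamiltonian

We start in finite volume. Modes outside the cutoff decouple.

Sz.-Nagy's theorem states that a strongly continuous contraction semigroup is the compression of a unitary group on a larger Hilbert space. Its use for quasi-free dissipative dynamics is standard [14]. Applying it at each $\mathbf k$ gives a momentum-conserving unitary group $U_t$ with $PU_tP=e^{-ih_et}P$ for $t\ge0$. Here $P$ projects onto the physical modes.

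Expand Eq. (8) in $g$. Each term is a sum of impurity factors times bath correlations of bilinears at ordered times. On an even operator $B$, each adjoint dissipator acts as $\frac12(L^\dagger[B,L]+[L^\dagger,B]L)$. Therefore $e^{\mathcal L^\dagger t}$ acts on an even normal-ordered monomial by $c\to e^{-ih_et}c$ and its adjoint, one factor at a time.

Starting from the latest vertex, we alternately evolve, multiply by the next bilinear, and normal order. Each contraction between times $s>s'$ gives $e^{-ih_e(s-s')}$. The remaining factors are averaged by Wick's theorem with $e^{-ih_es}\rho_0e^{ih_e^\dagger s'}$.

Exactly the same factors arise for closed fermions that evolve with $U_t$ and start in the Slater determinant $\rho_0$, with the extra modes empty. We may therefore compute $S$ in this closed system.

In its interaction picture, we make a particle-hole transformation about $\rho_0$ and eliminate the impurity by momentum conservation [15]. We also move the phase $e^{-iq_\perp^2t/2}$ into the hole energy. The evolution then starts from $|0\rangle$ and has the Hermitian generator

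$$
K-\sum_i\frac{k_i^2}{2}+g\,\psi_t^\dagger\psi_t,\qquad
\psi_t=a[\phi_t]+d_t^\dagger,\qquad \phi_t=(1-\rho_0)U_{-t}\chi ,
$$

where $a[\phi]$ annihilates a particle in $\phi$. Its solution $\widetilde\Psi$ has norm one, and $S=\langle0|\widetilde\Psi\rangle$.

Define $\Psi(t)$ by applying the contraction $J_t=PU_t(1-\rho_0)$ to every particle in $\widetilde\Psi(t)$. This preserves the vacuum component and gives $\|\Psi\|\le1$. For $s\le t$,

$$
J_t^\dagger\chi=\phi_t,\qquad J_t\phi_s=e^{-ih_e(t-s)}(1-\rho_s)\chi . \tag{B1}
$$

The first identity turns $a[\phi_t]$ into $a$. The second, at $s=t$, turns $a^\dagger[\phi_t]$ into $a^\dagger-r_t^\dagger$. Every particle in the Dyson series of $\widetilde\Psi(t)$ was created in a momentum component of some $\phi_s$ with $s\le t$. By (B1), its image then propagates with $h_e$. Thus $\Psi$ is the Dyson series of Eq. (10).

The $l$th term of that series has norm at most $[C(t-t_w)]^l/l!$, uniformly in $V$. By Wick's theorem, each term of $S$ or $\|\Psi\|^2$ is a time integral of Riemann sums. Each line carries one momentum and a factor $1/V$, and the summand is continuous on a bounded region. We can therefore take $V\to\infty$ term by term. ∎

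## Appendix C: The few-body $T$-matrices

Fix the holes, which are spectators. The free resolvent $R_f=(z-\mathsf H_f)^{-1}$ multiplies by a spin matrix that depends on $\mathbf k_1,\dots,\mathbf k_j$. We denote pointwise spin norms by $|\cdot|$.

**Free estimates.** If some $|k_{ix}|\ge\delta_0$, integrating the semigroup gives $|R_f|\le C$. Otherwise we use the spectral projectors of Appendix A. Only the term in which all modes are slow can be large, so

$$
|R_f|\le C+\frac{C}{|{\rm Re}\,z-K-\vartheta|+k_{1x}^2+\eta},
$$

where $\vartheta$ is real and depends only on the $k_{ix}$.

As a function of $\mathbf k_{1\perp}$, $K$ is an isotropic quadratic with mass $m_r$. Its density of states is at most $2\pi m_r$. Integrating over $\mathbf k_{1\perp}$ and then over $k_{1x}$ gives

$$
\begin{aligned}
\int_{\mathbf k_1}|R_f|^{4/3}&\le C+C\int_{-\Lambda}^{\Lambda}\frac{dk_x}{(k_x^2+\eta)^{1/3}}\le C,\\
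\int_{\mathbf k_1}|R_f|^{2}&\le C+C\int_{-\Lambda}^{\Lambda}\frac{dk_x}{k_x^2+\eta}\le C\eta^{-1/2}.
\end{aligned} \tag{C1}
$$

These bounds are uniform in the other momenta and in ${\rm Re}\,z$. By the Cauchy–Schwarz inequality, the second gives $\|aR_f\|\le C_j\eta^{-1/4}$.

Any permutation-symmetric matrix multiplier $B$ satisfies

$$
\|aBa^\dagger\|\le j\sup_{\mathbf k_2,\dots,\mathbf k_j}\int_{\mathbf k_1}|B| . \tag{C2}
$$

Indeed, $\langle a^\dagger f',Ba^\dagger f\rangle$ is $1/j$ times a sum of $j^2$ integrals. In each, $f$ and $f'$ each omit one momentum, and Cauchy–Schwarz with weight $|B|$ applies.

**Interacting estimates.** Let $\phi=Ra^\dagger f$, so that

$$
(z-\mathsf H_f)\phi=a^\dagger(f+ga\phi). \tag{C3}
$$

Let $\phi'$ be the part of $\phi$ orthogonal to the spin state $|-\cdots-\rangle$. Taking the imaginary part of the inner product of (C3) with $\phi$ gives

$$
2\Gamma\|\phi'\|^2\le\|f\|\,\|a\phi\|. \tag{C4}
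$$

The right side of (C3) has no $|\!\downarrow\cdots\downarrow\rangle$ component, because $a^\dagger$ creates spin up. Also $(1+\sigma_x)|-\rangle=0$. Hence, pointwise,

$$
|\Delta|\,|\phi_{\downarrow\cdots\downarrow}|\le C_j|\phi'|,\qquad \Delta=z-K+k_0\sum_ik_{ix}.
$$

The states $|\!\downarrow\cdots\downarrow\rangle$ and $|-\cdots-\rangle$ have overlap of modulus $2^{-j/2}$. It follows that $|\phi|\le C_j\varepsilon^{-1}|\phi'|$ wherever $|\Delta|>\varepsilon$, for any $\varepsilon\in(0,1)$.

The remaining set $|\Delta|\le\varepsilon$ has $\mathbf k_1$ measure $O(\varepsilon)$. On it we use $\phi=R_fa^\dagger(f+ga\phi)$, with (C1), (C2) and Hölder's inequality. Adding the two regions and using (C4), we find

$$
\|a\phi\|\le C_j\varepsilon^{1/4}\big(\|f\|+|g|\|a\phi\|\big)+C_j\varepsilon^{-1}\sqrt{\|f\|\,\|a\phi\|}.
$$

Choosing $C_j|g|\varepsilon^{1/4}\le1/2$ proves the first bound in Eq. (12). The second follows from $aR=(1+g\,aRa^\dagger)aR_f$.

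**The two-body case.** Inverting the $2\times2$ matrix gives Eq. (11). The identity $T=g+g^2aRa^\dagger$, with the energy shifted as in Eq. (9), shows that $T$ is bounded.

By (C1), the first derivatives of $\Pi$ in $z$ and $\mathbf Q$ are $O(1+\eta^{-1/2})$. Join two points at distance $\delta\le1$ by a path raised by $\delta$ in ${\rm Im}\,z$. Along it $\Pi$ changes by $O(\delta^{1/2})$. Since $T-T'=TT'(\Pi-\Pi')$, the same holds for $T$.

The $L^{4/3}$ bound gives uniform integrability, so we may set $\eta=0$ under the integral in Eq. (11). Its imaginary part is Eq. (13). Finally, $T\neq0$ because $\Pi$ is finite. ∎

## Appendix D: The impurity self-energy

We turn Eq. (12) into time-averaged bounds by Plancherel's theorem, as in Kato's smoothing theory [16]. Let $\Psi_j$ be the $j$-pair component of $\Psi$, extended by zero to $t<t_w$.

**Time windows.** Fix $s\ge\max(t_w,4)$. Put $\ell=\sqrt s$ if $\mu>0$ and $\ell=s/2$ otherwise. Write $\eta=1/\ell$ and $\bar n=\bar n(s)$. In both cases,

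$$
\bar n\le C\eta,\qquad \eta^{3/4}\le C\bar n^{1/2}. \tag{D1}
$$

Let $\theta(t)$ equal one on $I=[s,s+\ell]$ and fall linearly to zero over a length $\ell$ on each side. Define

$$
\|f\|_\eta^2=\eta\int\|f(t)\|^2dt,\qquad A_j=\|\theta a\Psi_j\|_\eta .
$$

For $j\ge1$, Eq. (10) becomes

$$
(i\partial_t+i\eta-\mathsf H_f-ga^\dagger a)\,\theta\Psi_j=g\,a^\dagger d_t^\dagger\,\theta\Psi_{j-1}+Y_j, \tag{D2}
$$

with

$$
Y_j=i(\eta\theta+\dot\theta)\Psi_j+g\theta\big(d_ta\Psi_{j+1}+d_td_t^\dagger\Psi_j-r_t^\dagger a\Psi_j-r_t^\dagger d_t^\dagger\Psi_{j-1}\big).
$$

Set $N_j=\sup_t\|\Psi_j(t)\|$, which is at most one by Theorem 1. Lemma 1 gives

$$
\|Y_j\|_\eta\le C\big[\eta N_j+\bar n+\bar n^{1/2}(A_j+A_{j+1})\big]. \tag{D3}
$$

**Control of higher pairs.** Fourier transform (D2), and apply Eq. (12) at $z=\omega+i\eta$. With (D1) and (D3), this gives, for $j\le3$,

$$
A_j\le C\bar n^{1/2}+C\eta^{-1/4}\|Y_j\|_\eta\le C\bar n^{1/2}+C\bar n^{1/4}(A_j+A_{j+1}).
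$$

All $A_j$ are bounded, since $a$ is bounded and $\|\Psi\|\le1$. One use of the inequality gives $A_1,A_2,A_3\le C\bar n^{1/4}$. A second use gives

$$
A_1,A_2\le C\bar n^{1/2},\qquad \|Y_1\|_\eta\le C(\eta N_1+\bar n). \tag{D4}
$$

No truncation has been made. The higher sectors enter through $\|\Psi\|\le1$.

**The equation for $S$.** The vacuum component of Eq. (10) is

$$
i\dot S=g\,n(t)S+g\langle0|d_ta\Psi_1\rangle .
$$

By (D4),

$$
\int_{t>t_w}\theta|\dot S|\,dt\le C\ell\bar n\le C. \tag{D5}
$$

Let $v(t)=\theta(t)S(t,t_w)w_t$. Solving (D2) for $j=1$, we obtain on $I$

$$
i\dot S=\langle w_t,(\mathcal Tv)(t)\rangle+e_1,\qquad \|1_Ie_1\|_\eta\le C\bar n^{1/2}\eta^{-1/4}\|Y_1\|_\eta .
$$

Here $\mathcal T$ multiplies the Fourier transform $\hat v(\omega,q)$ by $T(\mathbf p+\mathbf q,\epsilon_{\mathbf p}+q_\perp^2/2+\omega+i\eta)$.

By Eq. (4) and (D5), the total variation of $v$ is $O(\bar n^{1/2})$, including its possible jump at $t_w$. Its $L^1$ norm is $O(\bar n^{1/2}/\eta)$. Hence $\|\hat v(\omega)\|\le C\bar n^{1/2}/(|\omega|+\eta)$.

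Replacing $\omega+i\eta$ by zero in $T$ turns the main term into $\Sigma_{\mathbf p}(t)S$. By Lemma 2, the error $e_2$ of this replacement obeys

$$
\|1_Ie_2\|_\eta^2\le C\bar n^2\eta\int\frac{\min(1,|\omega|+\eta)}{(|\omega|+\eta)^2}\,d\omega\le C\bar n^2\eta\ln\frac1\eta .
$$

Since $\int_I|e|\,dt\le\ell\|1_Ie\|_\eta$, we arrive at

$$
\int_I|i\dot S-\Sigma_{\mathbf p}S|\,dt\le C\eta^{-5/4}\bar n^{1/2}(\eta N_1+\bar n)+C\bar n\sqrt{\frac{\ln(1/\eta)}{\eta}} . \tag{D6}
$$

Times in $[1,4]$ affect only the constants below, because $\dot S$ is bounded.

**Case $\mu>0$.** Here $\eta=\bar n=s^{-1/2}$, so (D6) is $O(s^{-1/8})$. From (A1) and the Hölder continuity of $T$ in $q_x$,

$$
\Sigma_{\mathbf p}(t)=\nu\bar T_{\mathbf p}t^{-1/2}+O(t^{-3/4}).
$$

The remainder contributes $O(s^{-1/4})$ per window. Equation (13) gives ${\rm Im}\,\bar T_{\mathbf p}<0$.

Cover the time axis by windows with $s_{i+1}=s_i+\sqrt{s_i}$. The increments of $\sqrt{s_i}$ lie between $0.4$ and $0.5$. Variation of constants then bounds the left side of Eq. (15) by

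$$
Ce^{-c\sqrt t}+C\sum_{s_i\le t}e^{-c(\sqrt t-\sqrt{s_i})}s_i^{-1/8}\le Ct^{-1/8}.
$$

**Case $\mu\le0$.** Now $s_{i+1}=3s_i/2$. Summing (D5) gives $\int_{t_w}^\infty|\dot S|\,dt\le Ct_w^{-1/2}$, which proves the claim about $S(\infty,t_w)$. It also gives $N_1\le Ct_w^{-1/4}$, because $\|\Psi_1\|^2\le1-|S|^2$.

Thus (D6) is $O(s^{-1/2}t_w^{-1/4}+s^{-1}\sqrt{\ln s})$, and its sum over windows is $O(t_w^{-3/4})$. Since ${\rm Im}\,\Sigma_{\mathbf p}\le0$, variation of constants yields Eq. (16). The bound on $\Sigma_{\mathbf p}$ follows from Eq. (4). ∎

## Appendix E: The determinant and its asymptotics

**The determinant.** For $M=\infty$, the closed system of Appendix B is quadratic. Its one-body generator in the interaction picture is $g|\chi_s\rangle\langle\chi_s|$, with $\chi_s=U_{-s}\chi$. The Dyson series sums to

$$
\mathcal U=1-i\int_{t_w}^t\!\!\int_{t_w}^t|\chi_s\rangle\,\mathsf T(s-s')\,\langle\chi_{s'}|\,ds\,ds',\qquad \mathsf T=g\delta+gG*\mathsf T,
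$$

where $G(\tau)=-i\Theta(\tau)\langle\chi,e^{-ih_e\tau}\chi\rangle$ has Fourier transform $\Pi$.

As usual [7], $S$ is the determinant of $\mathcal U$ compressed to the occupied orbitals. The identity $\det(1+AB)=\det(1+BA)$ and $\langle\chi_s,\rho_0\chi_{s'}\rangle=\mathsf N(s,s')$ give Eq. (19). The kernels converge uniformly on bounded time intervals as $V\to\infty$, so their Fredholm determinants converge.

**Decay of $\mathsf T$.** Integrating over transverse momenta as in Appendix A gives $|G(\tau)|\le C\langle\tau\rangle^{-3/2}$. The Paley–Wiener theorem [17] states that an integrable causal kernel $gG$ has an integrable resolvent if $1-g\Pi$ has no zero in the closed upper half-plane. Lemma 2 supplies this condition. So $\mathsf T=g\delta+\mathsf T_1$, with $\mathsf T_1$ integrable and bounded.

The identity $\tau\mathsf T=\mathsf T*\mathsf T*(\tau G)$ now gives $\mathsf T_1=O(\langle\tau\rangle^{-1})$. The regular part of $\mathsf T*\mathsf T$ is then integrable and $O(\langle\tau\rangle^{-1})$. Using the identity again, and splitting the last convolution at $\tau/2$, gives

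$$
|\mathsf T_1(\tau)|\le C\langle\tau\rangle^{-3/2}. \tag{E1}
$$

**Reduction to two traces.** Let $\mu>0$ and $t_w\ge1$. Equation (5) implies

$$
\mathsf N(s,s')=\nu\varphi(s-s')s'^{-1/2}+\mathsf r(s,s'),\qquad |\mathsf r|\le Cs'^{-1/2}(s+s')^{-1}.
$$

On $(t_w,\infty)$, the Hilbert–Schmidt norm of $\mathsf r$ is $O(t_w^{-1/2})$.

Put $\mathsf K=\mathsf T\mathsf N$ on this half-line. By causality, the operator in Eq. (19) is its compression $\mathsf K^{(t)}$ to $(t_w,t)$. The Kato–Seiler–Simon inequality bounds the Schatten 3-norm of $f(i\partial_s)u(s)$ by $\|f\|_{L^3}\|u\|_{L^3}$ [18]. Therefore

$$
\|\mathsf K^{(t)}\|_3^3\le C\int_{t_w}^ts^{-3/2}ds+Ct_w^{-3/2}\le Ct_w^{-1/2}. \tag{E2}
$$

This includes $t=\infty$, so $\mathsf K^{(t)}\to\mathsf K$ in that norm.

The regularized determinant $\det_3$ is continuous in the same norm, and $\det_3(1+B)=1+O(\|B\|_3^3)$ on bounded sets [18]. By its definition,

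$$
S={\det}_3(1-i\mathsf K^{(t)})\,\exp\Big[-i\,{\rm Tr}\,\mathsf K^{(t)}+\tfrac12{\rm Tr}\,(\mathsf K^{(t)})^2\Big]. \tag{E3}
$$

**The traces.** Let

$$
F(\tau)=(\mathsf T*\varphi)(\tau)=\frac1\mu\int_0^\mu T(E)e^{-iE\tau}dE .
$$

By (E1), $F=O(\langle\tau\rangle^{-1})$. Split $\mathsf K=\mathsf K_0+\mathsf K_1+\mathsf K_2$, where

$$
\mathsf K_0=\frac{\nu F(s-s')}{\sqrt{s'}},\qquad \mathsf K_1=\mathsf T\mathsf r,\qquad
\mathsf K_2=-\frac{\nu}{\sqrt{s'}}\int_{s-t_w}^\infty\mathsf T_1(\tau)\varphi(s-s'-\tau)\,d\tau .
$$

From (E1),

$$
|\mathsf K_1|\le\frac{C}{\sqrt{s'}\,(s+s')},\qquad
|\mathsf K_2|\le\frac{C}{\sqrt{s'}\,\langle s-t_w\rangle^{1/2}\langle s'-t_w\rangle}. \tag{E4}
$$

The diagonal of $\mathsf K_0$ integrates to $2\nu\bar T(\sqrt t-\sqrt{t_w})$. The other two diagonals are absolutely integrable on the half-line, with integrals $O(t_w^{-1/2})$.

In the second trace, (E4) shows that every product containing $\mathsf K_1$ or $\mathsf K_2$ is absolutely integrable, with integral $O(t_w^{-1}\ln2t_w)$. The remaining term is

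$$
2\nu^2\int_{t_w}^tds\int_0^{s-t_w}\frac{F(\tau)F(-\tau)}{\sqrt{s(s-\tau)}}\,d\tau .
$$

We replace the square root by $s$ and then extend the inner integral to infinity. These steps change the $s$ integrand by $O(s^{-2}\ln2s)$ and $O(s^{-1}\langle s-t_w\rangle^{-1})$. Both changes integrate to $O(t_w^{-1}\ln2t_w)$. By Parseval's identity, what remains is

$$
\frac{2\pi\nu^2}{\mu^2}\int_0^\mu T(E)^2dE\;\ln\frac t{t_w}=2\alpha\ln\frac t{t_w}.
$$

All error terms converge as $t\to\infty$. Inserting the traces in (E3) proves Eq. (20) and the stated properties of $Z$.

Finally, let $t-t_w\to\infty$ with $(t-t_w)/t_w\to0$. Then the middle expression in (E2) and the diagonal integral of $\mathsf K_1$ are $o(t_w^{-1/2})$. At order $t_w^{-1/2}$, only the diagonal of $\mathsf K_2$ contributes to $\ln Z$. By dominated convergence, its contribution is

$$
\frac{i\nu}{\sqrt{t_w}}\int_0^\infty\tau\,\mathsf T_1(\tau)\varphi(-\tau)\,d\tau=\frac{\nu\,[T(\mu)-T(0)]}{\mu\sqrt{t_w}},
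$$

which is Eq. (21). ∎
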